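# A Tight Competitive Ratio for Scheduling on Uniform Machines with Few Migrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online makespan minimization on $m$ machines of different speeds, where a limited number of the $n$ jobs may be reassigned after the last arrival. The optimal competitive ratio is known for identical machines. For uniform machines it has remained open, with a lower bound above $1.4659$ and an upper bound of $1.7992$.

We give an algorithm with $O(m)$ migrations that is optimal for every vector of speeds: no deterministic algorithm with $o(n)$ migrations has a smaller ratio. This ratio is the value of a finite-dimensional min–max problem and can be approached in polynomial time. Its worst case over all speeds lies between $1.51$ and $1.64$. As a corollary, we obtain the optimal ratio for scheduling on uniform machines with a reordering buffer.

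## 1 Introduction

An instance of the classical *Makespan Problem on Uniform Machines* consists of $n$ jobs with sizes and $m$ machines with speeds. The jobs must be distributed so that the last machine finishes as early as possible. The problem is NP-hard and admits an approximation scheme [13]. If jobs arrive one by one and decisions are irrevocable, no deterministic algorithm is better than $2.564$-competitive [7].

In many applications, a tentative assignment can still be corrected before processing starts. Each correction has an overhead, so only a few are affordable. Two ways of limiting them have been studied. One bounds the total size of the moved jobs [14]. The other, which we follow, bounds their number [1, 8].

The main difficulty comes from very small jobs, because too many of them would have to move to change a load noticeably. They must therefore leave room for large jobs that may never arrive. On identical machines, the right amounts of room form a harmonic sequence [1, 9]. With different speeds, a gap on one fast machine can replace gaps on several slow ones, depending on how the large jobs fit together. To the best of our knowledge, optimal algorithms were previously known only for identical machines and for two machines.

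### 1.1 Our Contribution

Normalize the speeds so that $s_1\ge\dots\ge s_m>0$ and $\sum_i s_i=1$, where $m\ge2$. A *profile* is a vector $x\ge0$ with $\sum_i x_i=1$. A *scenario* is a pair $(\sigma,p)$ with $\sigma\ge0$, $0\le p_i\le s_i$ for all $i$, and $\sigma+\sum_i p_i\le1$. Define

$$\mathrm{cost}(x,\sigma,p)=\min_{\pi:[m]\to[m]}\ \max_i\ \frac{\sigma x_i+\sum_{j:\pi(j)=i}p_j}{s_i},$$

$$R(x)=\max_{(\sigma,p)}\mathrm{cost}(x,\sigma,p),\qquad r(s)=\min_x R(x).$$

The extrema exist by continuity and compactness. Our main result is that $r(s)$ is exactly the optimal competitive ratio.

**Theorem 1.** *For every speed vector $s$, there is an $r(s)$-competitive algorithm with at most $81m$ migrations, and with at most $16m$ if $s_1\le2/3$. No deterministic algorithm with $o(n)$ migrations has a smaller competitive ratio for these speeds.*

This algorithm solves an offline problem exactly. An arbitrarily small loss makes it efficient.

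**Theorem 2.** *For every fixed $\varepsilon\in(0,1)$, there is a polynomial-time algorithm that receives $s$ as input and is $(r(s)+\varepsilon)$-competitive with $O(m/\varepsilon)$ migrations.*

We also improve both bounds on the worst case over all speeds.

**Theorem 3.** $1.51\le\sup_s r(s)\le1.64$.

We do not determine the supremum itself, although our algorithm is optimal whatever its value is.

### 1.2 Related Work

Englert, Özmen and Westermann [9] studied *reordering buffers*, in which a bounded number of jobs may wait before being assigned. For identical machines they found the optimal ratio, which tends to roughly $1.4659$ as $m$ grows. For uniform machines they achieved $2+\varepsilon$. Albers and Hellwig [1] obtained the same optimal ratio on identical machines with $O(m)$ *migrations*, and asked whether the two models are equivalent. Corollary 13 shows that their optimal ratios agree for all speeds. Two uniform machines are treated in [4, 5].

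The closest work is by Englert, Mezlaf and Westermann [8]. With $O(m)$ migrations on uniform machines, they achieve a ratio between $4/3$ and roughly $1.7992$, depending on the speeds. They use two different speeds to prove a lower bound exceeding $1.4659$ by a positive constant. They also show that $\Omega(m)$ migrations are necessary for any ratio below $2$. For recent bounds without migration, see [3]. For preemptive scheduling, Ebenlendr, Jawor and Sgall [6] gave an algorithm that is optimal for all speeds, with a ratio likewise defined by an optimization problem.

Our approach comes from the fully dynamic bin packing algorithm of Feldkord, Feldotto and Riechers [10]. They pack minor items to heights derived from the lower bound of Balogh et al. [2], handle major items separately, and then merge the two packings. Gupta et al. [12] independently used one linear program for both the upper and the lower bound. From [9] we borrow an assignment rule that anticipates $m$ copies of the current job. Adversaries that follow tiny jobs with large ones appear in [1, 2, 9].

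### 1.3 Model

The speeds are known in advance. Jobs of positive size arrive one at a time, and each must be assigned immediately. When the end of the input is announced, the algorithm may move up to $k$ jobs to other machines. In the buffer model no job is moved. Instead, up to $k$ jobs may remain unassigned between arrivals, and those left are assigned at the end.

The *work* of a machine is the total size of its jobs. The *makespan* is the largest quotient of work and speed. An algorithm is $\rho$-competitive if its final makespan is always at most $\rho\cdot\mathrm{OPT}$. We write $P$ for the total size of all jobs, so $P\le\mathrm{OPT}\le P/s_1$.

## 2 Algorithmic Approach

The algorithm has three parts, described in the next three sections.

The first part spreads minor jobs according to a profile. As in [10], the profile is the best answer to the lower bound construction. The minor jobs are represented by the volume $\sigma$ in a scenario, and the major jobs by the vector $p$. Unlike in bin packing, we do not know on arrival whether a job will be minor, since the optimum may still grow. We therefore follow the profile separately in every size class. At the end, releasing $O(m)$ jobs removes the accumulated rounding errors entirely.

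The second part concerns the major jobs. We regard all major jobs that share a machine in an optimal schedule as a single piece. These pieces form a scenario, so the profile has reserved room for them.

The third part combines the two and reinserts the released minor jobs. These fit into the space that is necessarily unused when the makespan may exceed the optimum.

## 3 Prospective Scheduling of Minor Jobs

The algorithm has two parameters, a profile $x$ and a number $\delta>0$. A job belongs to *class* $c\in\mathbb Z$ if its size lies in $(2^{c-1},2^c]$. Let $W_c$ be the total size of the jobs of class $c$ assigned so far, and let $w_{i,c}$ be the part of it on machine $i$.

**Arrival:** Assign a job of size $a$ and class $c$ to any machine $i$ with
$$w_{i,c}+a\le x_i(W_c+ma).\tag{1}$$
Such a machine exists because both sides have the same sum over $i$.

**Release:** At the end of the input, call a job *big* if its size exceeds $\delta P/(2m)$. Let $K<2m/\delta$ be the number of big jobs. We divide the jobs into *major* and *minor* ones, and the minor ones into *loose* and *fixed* ones.

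1. If $n<K+2m$, the big jobs are major and all others are loose.
2. Otherwise, let $d$ be the class of the $(K+2m)$-th largest job.
   - A job of class greater than $d$ is major if it is big, and loose otherwise.
   - On each machine $i$, any $\lceil4mx_i\rceil$ jobs of class $d$ become loose, or all of them if there are fewer.
   - All remaining jobs are fixed.

Fixed jobs are never migrated.

**Choice of Parameters.** For Theorem 1 we take a profile with $R(x)=r(s)$ and set $\delta=r(s)-1$. Lemma 6 shows that $\delta>0$.

**Analysis.** The next lemmas describe the schedule that the fixed jobs leave behind. Proofs omitted from the main text are given in the appendix.

**Lemma 4.** *Throughout the arrivals, $w_{i,c}\le x_i(W_c+m2^c)$ for all $i$ and $c$.*

**Lemma 5.** *There are at most $7m$ loose jobs. If $W$ is the total size of all minor jobs, then:*

- *(P1) the fixed jobs on machine $i$ have total size at most $x_iW$;*
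- *(P2) every loose job has size at most $\delta P/m$.*

## 4 Dealing with Major Jobs

The value $R(x)$ measures how well major jobs can be placed on top of the profile $x$. We first record bounds that will limit the number of migrations.

**Lemma 6.** *Every profile satisfies $x_i\le R(x)s_i$. Moreover, $1+q(1-q)\le r(s)\le2$ for every prefix sum $q=s_1+\dots+s_j$. In particular, $r(s)>1$, and $r(s)\ge11/9$ if $s_1\le2/3$.*

Any online algorithm commits to some profile when it receives many tiny jobs. The adversary can then play the worst scenario for that profile.

**Lemma 7.** *No deterministic algorithm with $o(n)$ migrations, or with a buffer of size $o(n)$, has a competitive ratio below $r(s)$.*

**Properties of the Optimal Profile.** To bound $r(s)$ from above, we use an explicit profile that reserves more room on faster machines. For the bound from below, two speeds suffice.

**Lemma 8.** *Every speed vector satisfies $r(s)\le1.64$.*

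**Lemma 9.** *There is a speed vector with two distinct speeds and $r(s)\ge1.51$.*

Finally, a nearly optimal profile can be found by enumeration.

**Lemma 10.** *Fix $\varepsilon\le1/8$ with $1/\varepsilon$ integral. If there are $D$ distinct speeds, a profile with $R(x)\le r(s)+O(\varepsilon)$ can be computed in time $2^{O_\varepsilon(D)}$ times a polynomial in the input length.*

## 5 Combining Major and Minor Jobs

After the release step, the algorithm leaves the fixed jobs in place. It assigns the major and loose jobs so as to minimize the resulting makespan.

**Analysis.** The quality of this schedule depends only on (P1) and (P2).

**Lemma 11.** *If (P1) and (P2) hold, the fixed jobs can be extended to a schedule of all jobs with makespan at most $\rho\cdot\mathrm{OPT}$, where $\rho=\max\{R(x),1+\delta\}$.*

*Proof.* Write $T=\mathrm{OPT}$ and fix an optimal schedule. Let $A_j$ be the set of major jobs that it puts on machine $j$. Let $p_j$ be their total size divided by $T$, and let $\sigma=W/T$. Then $p_j\le s_j$ and $\sigma+\sum_jp_j=P/T\le1$, so $(\sigma,p)$ is a scenario.

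Choose a map $\pi$ attaining $\mathrm{cost}(x,\sigma,p)$, and put $A_j$ on machine $\pi(j)$. By (P1), machine $i$ now has work at most
$$T\Big(\sigma x_i+\sum_{j:\pi(j)=i}p_j\Big)\le R(x)\,Ts_i\le\rho Ts_i .$$

Give machine $i$ the capacity $\rho Ts_i$ and insert the loose jobs one by one. The total unused capacity is always at least $\rho T-P\ge\delta P$. Hence some machine has room $\delta P/m$, which suffices for the next job by (P2). ∎

There are fewer than $2m/\delta$ major jobs, which is not $O(m)$ if one machine has almost all the speed. In that case, however, most major jobs are on this machine both before and after the final step.

**Lemma 12.** *The algorithm migrates at most $7m+2m/\delta$ jobs. If $R(x)=r(s)$ and $\delta=r(s)-1$, it migrates at most $81m$ jobs, and at most $16m$ if $s_1\le2/3$.*

Theorem 1 now follows. Lemmas 5 and 11 give the ratio $r(s)$, Lemma 12 bounds the migrations, and Lemma 7 shows optimality. Theorem 3 is the combination of Lemmas 8 and 9. Theorem 2 is derived from Lemma 10 in Appendix C.

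Properties (P1) and (P2) can also be established with a buffer, which settles that model as well.

**Corollary 13.** *For every speed vector $s$, the ratio $r(s)$ is achieved with a reordering buffer of size $m+\lceil m/(r(s)-1)\rceil$. This size is at most $\lceil5.5m\rceil$ if $s_1\le2/3$. No deterministic algorithm with a buffer of size $o(n)$ has a smaller ratio.*

## References

1. S. Albers, M. Hellwig. On the value of job migration in online makespan minimization. *Algorithmica* 79, 2017.
2. J. Balogh, J. Békési, G. Galambos, G. Reinelt. Lower bound for the online bin packing problem with restricted repacking. *SIAM J. Comput.* 38, 2008.
3. T. Chen, J. Xiao. Improved bounds for online makespan scheduling on related machines. arXiv:2611.38415, 2026.
4. X. Chen, Y. Lan, A. Benkő, G. Dósa, X. Han. Optimal algorithms for online scheduling with bounded rearrangement at the end. *Theor. Comput. Sci.* 412, 2011.
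5. G. Dósa, L. Epstein. Online scheduling with a buffer on related machines. *J. Comb. Optim.* 20, 2010.
6. T. Ebenlendr, W. Jawor, J. Sgall. Preemptive online scheduling: optimal algorithms for all speeds. *Algorithmica* 53, 2009.
7. T. Ebenlendr, J. Sgall. A lower bound on deterministic online algorithms for scheduling on related machines without preemption. *Theory Comput. Syst.* 56, 2015.
8. M. Englert, D. Mezlaf, M. Westermann. Online makespan scheduling with job migration on uniform machines. *Algorithmica* 83, 2021.
9. M. Englert, D. Özmen, M. Westermann. The power of reordering for online minimum makespan scheduling. *SIAM J. Comput.* 43, 2014.
10. B. Feldkord, M. Feldotto, S. Riechers. A tight approximation for fully dynamic bin packing without bundling. arXiv:1711.01231, 2017.
11. W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.
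12. A. Gupta, G. Guruganesh, A. Kumar, D. Wajc. Fully-dynamic bin packing with limited repacking. arXiv:1711.02078, 2017.
13. D. S. Hochbaum, D. B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. *SIAM J. Comput.* 17, 1988.
14. P. Sanders, N. Sivadasan, M. Skutella. Online scheduling with bounded migration. *Math. Oper. Res.* 34, 2009.

## A Proofs from Section 3

**Proof of Lemma 4.** When machine $i$ receives a job of class $c$, the claim follows from (1) and $a\le2^c$. At all other times the left side is unchanged and the right side does not decrease. ∎

**Proof of Lemma 5.** In case 1 of the release step, there are fewer than $2m$ loose jobs. None of them is big, and no job is fixed, so all claims hold.

Consider case 2. Fewer than $2m$ jobs of class greater than $d$ are loose, and at most $\sum_i\lceil4mx_i\rceil\le5m$ jobs of class $d$ are loose. The $(K+2m)$-th largest job is not big, so $2^d\le\delta P/m$. Every other loose job is not big. This proves (P2).

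For (P1), let $V=\sum_{c<d}W_c$. All jobs of class at most $d$ are minor, so $W\ge V+W_d$. The jobs of ranks $K+1,\dots,K+2m$ are minor and larger than $2^{d-1}$, so also $W\ge V+m2^d$.

By Lemma 4, the jobs of classes below $d$ contribute at most $x_i(V+m2^d)$ to machine $i$. If no job of class $d$ is fixed on this machine, we are done. Otherwise, jobs of class $d$ with total size at least $4mx_i2^{d-1}$ were released from it. Its fixed work is then at most
$$x_i(V+m2^d)+x_i(W_d+m2^d)-2mx_i2^d=x_i(V+W_d)\le x_iW. \qquad ∎$$

## B Proofs from Section 4

**Proof of Lemma 6.** The scenario $(1,0)$ gives $x_i\le R(x)s_i$, and hence $R(x)\ge1$. The profile $x=s$ with $\pi$ the identity gives $r(s)\le2$.

Let $x$ be optimal and write $r(s)=1+\beta$. Consider the scenario with $p_i=s_i$ for $i\le j$, $p_i=0$ for $i>j$, and $\sigma=1-q$. Let $U$ be the set of machines that receive these $j$ pieces under an optimal $\pi$, and let $u$ be their total speed. Since $|U|\le j$, we have $u\le q$. Furthermore,
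$$\sum_{i\in U}x_i\ge1-(1+\beta)(1-u)\ge u-\beta .$$
Summing the work over $U$ gives $q+\sigma(u-\beta)\le(1+\beta)u$. Since $u+\sigma\le1$,
$$\beta\ge\beta(u+\sigma)\ge q-u+\sigma u\ge\sigma q=q(1-q).$$
If $s_1\le2/3$, some prefix sum lies in $[1/3,2/3]$, which gives $\beta\ge2/9$. ∎

**Proof of Lemma 7.** Present $N$ jobs of size $1/N$. Let $k=o(N)$ bound the number of migrations, or the buffer size, on inputs with at most $N+m$ jobs. Let $x$ be the current work vector. In the buffer model, add the waiting jobs to it arbitrarily. In either model $x$ is a profile, and in the final schedule the tiny jobs contribute at least $x_i-k/N$ to machine $i$.

Choose a scenario with $\mathrm{cost}(x,\sigma,p)=R(x)\ge r(s)>1$. Then $\sigma>0$, since otherwise the identity would have cost at most $1$. Present one job of size $p_j/\sigma$ for every $p_j>0$, and end the input. However the algorithm places these jobs, its makespan is at least $r(s)/\sigma-k/(Ns_m)$.

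Offline, put the job of size $p_j/\sigma$ on machine $j$. The capacity left below time $1/\sigma$ is $(1-\sum_jp_j)/\sigma\ge1$. Filling it with tiny jobs exceeds each capacity by at most one job, so $\mathrm{OPT}\le1/\sigma+1/(Ns_m)$. As $\sigma\le1$, the ratio is at least
$$\frac{r(s)-k/(Ns_m)}{1+1/(Ns_m)},$$
which tends to $r(s)$. ∎

**Proof of Lemma 8.** Put $r=1.64$ and $\beta=0.64$. For $q\in[0,1]$ let
$$h(q)=\min\Big\{r,\ \beta\,\frac{1-0.365q}{1-0.82q}\Big\},\qquad H(q)=\int_0^qh .$$
The function $h$ is nondecreasing. It starts at $\beta$ and reaches $r$ at $q_0=1/1.1112<0.9$. For $q\le q_0$,
$$H(q)=\beta\Big(\frac{0.365}{0.82}\,q+\frac{0.455}{0.82^2}\ln\frac1{1-0.82q}\Big).$$
This gives $H(0.45)\approx0.32760$ and $H(1)\approx1.00046$. We use only $H(0.45)<0.328$ and $1<H(1)<1.001$.

We claim that for all $q\in[0,1]$,
$$h(q)(1-rq/2)\le\beta\,(1-H(q/2)),\tag{2}$$
$$(h(q)-\beta/2)(2-rq)<(r/2)(2-H(q)).\tag{3}$$
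By convexity, $H(q/2)\le0.365q$ for $q\le0.9$, which proves (2) up to $q_0$. Beyond $q_0$, the left side of (2) has slope $-r^2/2$ and the right side has slope at least $-\beta r/2$, so (2) persists. In (3), the left side is at most $\beta(1+0.09q)<0.7$, while the right side exceeds $0.8$.

*The profile.* Let $q_i=s_1+\dots+s_i$. Let $y_i$ be the integral of $h$ over the $i$-th interval $[q_i-s_i,q_i]$, and put $x_i=y_i/H(1)\le y_i$. Fix a scenario $(\sigma,p)$. It suffices to pack its pieces into the capacities $c_i=rs_i-\sigma y_i\ge0$. With $\Gamma(q)=rq-\sigma H(q)$, we have
$$c_1+\dots+c_i=\Gamma(q_i),\qquad 0\le\Gamma'\le r-\sigma\beta .$$

*The packing.* Insert the pieces in nonincreasing order, each on any machine where it fits. Suppose the $t$-th piece, of size $a$, is the first that fits nowhere. Since $p_i\le s_i$ for all $i$, we have $a\le s_t$. One of the first $t$ machines is still empty, so its capacity is below $a$.

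Let $\ell\le t$ be the first index with $c_\ell<a$, and write $q=q_\ell$. From $c_\ell<a\le s_\ell$ and $y_\ell\le h(q)s_\ell$ we get
$$\sigma h(q)>r-a/s_\ell\ge\beta .\tag{4}$$

For $i<\ell$, let $L_i$ be the total size of the pieces on machine $i$, and put $L_\ell=a$. No machine $i<\ell$ is empty, and none has room for $a$. Hence $L_i\ge a$ and $L_i>c_i-a$ for all $i\le\ell$. It follows that
$$L_i+L_{i'}>c_i\quad\text{for all }i,i'\le\ell,\qquad\text{while}\qquad\sum_{i\le\ell}L_i\le1-\sigma .\tag{5}$$

*Case 1: $a\ge(r-\sigma\beta)s_\ell/2$.* Let $j=\lfloor\ell/2\rfloor$ and pair each $i\le j$ with $i'=j+i$. By (5), $1-\sigma\ge\Gamma(q_j)+(\ell-2j)a$.

If $\ell$ is even, then $q_j\ge q/2$, because the speeds are sorted. If $\ell$ is odd, then $q_j\ge(q-s_\ell)/2$, and the bound on $\Gamma'$ gives $\Gamma(q_j)+a\ge\Gamma(q/2)$. Either way $1-\sigma\ge\Gamma(q/2)$, that is,
$$\sigma(1-H(q/2))\le1-rq/2 .$$
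Multiplying by $h(q)$ and using (4) contradicts (2).

*Case 2: $a<(r-\sigma\beta)s_\ell/2$.* Now (4) gives $\sigma(h(q)-\beta/2)>r/2$. Taking $i'=i$ in (5) gives $1-\sigma>\Gamma(q)/2$, that is,
$$\sigma(2-H(q))<2-rq .$$
Together these contradict (3).

So all pieces fit, and $R(x)\le1.64$. ∎

**Proof of Lemma 9.** Put $r=1.51$, $\beta=0.51$, $\lambda=0.36$ and $\mu=1-r\lambda=0.4564$. For a large multiple $N$ of $2500$, take $\lambda N$ *fast* machines of speed $r$ and $\mu N$ *slow* machines of speed $1$. The total speed is $N$, and we measure sizes in these unnormalized units.

Suppose that a profile has $R(x)<r$. Call $h_i=x_i/s_i$ (with $s_i$ normalized) the *height* of machine $i$. In a scenario, the minor volume occupies machine $i$ for time $\sigma h_i$. By Lemma 6, all heights are below $r$. Set
$$\kappa=\frac{r^2-2}{\beta},\quad t_1=\frac\beta\mu,\quad t_2=1.08,\quad t_3=\frac{\beta}{1-\lambda},\quad t_0=\frac{\kappa t_2+r-t_2}{r}.$$
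Numerically, $\kappa\approx0.549216$, $t_0\approx0.677585$, $t_1\approx1.117441$ and $t_3=0.796875$. We use two families of scenarios, both with $\sigma=\beta/t$.

*First family: $t\in[t_0,t_1]$.* Take $\lfloor(1-\sigma)N/r\rfloor$ pieces of size $r$. This is a scenario because there are at most $\lambda N$ of them. To finish before time $r$, each piece needs its own fast machine of height below $t$. Let $F(t)$ count the fast machines of height below $t$. Then
$$F(t)\ge(1-\beta/t)N/r-1 .$$
At $t=t_1$ there are exactly $\lambda N$ pieces, so every fast machine has height below $t_1$.

*Second family: $t\in[t_3,r]$.* Take $\lfloor(1-\sigma)N\rfloor$ pieces of size $1$. This is a scenario because $1-\beta/r<\lambda+\mu$. A slow machine holds at most one piece, and only if $h_i<t$. A fast machine holds at most two, since $r^2<3$. It holds two only if $r\sigma h_i+2<r^2$, that is, $rh_i<\kappa t$. Let $G(t)$ count the slow machines with $h_i<t$ and the fast machines with $rh_i<\kappa t$. Then
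$$G(t)\ge(1-\lambda-\beta/t)N-1 .$$

*Combining the scenarios.* Let $\omega(t)=\kappa$ for $t<t_2$ and $\omega(t)=1$ otherwise. Consider
$$\Phi=N+r\int_{t_0}^{t_1}F(t)\,dt+\int_{t_3}^{r}\omega(t)G(t)\,dt .$$
The term $N$ is the sum of speed times height over all machines, so $\Phi$ splits into contributions of single machines. A slow machine of height $h$ contributes at most $h+(r-h)=r$.

For a fast machine of height $h$, put $z=rh/\kappa$. If $z\le r$, its contribution to the first and third terms is at most
$$\kappa z+\int_z^r\omega\le\int_0^r\omega=rt_0 .$$
If $z>r$, that contribution is $rh$. The machine contributes $r(t_1-\max\{h,t_0\})$ to the second term, and therefore at most $rt_1$ in total. Hence
$$\Phi/N\le\lambda rt_1+\mu r<1.297 .$$

On the other hand, the bounds on $F$ and $G$ show that $\Phi/N$ is at least
$$1+\int_{t_0}^{t_1}\Big(1-\frac\beta t\Big)dt+\kappa\int_{t_3}^{t_2}\Big(1-\lambda-\frac\beta t\Big)dt+\int_{t_2}^{r}\Big(1-\lambda-\frac\beta t\Big)dt-O(1/N).$$
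The three integral terms exceed $0.184$, $0.014$ and $0.104$, respectively. Thus $\Phi/N>1.302-O(1/N)$, a contradiction for large $N$. ∎

**Proof of Lemma 10.** We use the following result of Hochbaum and Shmoys [13]: for fixed $\varepsilon$, the optimal makespan on uniform machines can be approximated within $1+\varepsilon$ in polynomial time.

*Initial work.* This extends to machines with initial work $f_i$. For a target $C\ge C_0:=\max\{\max_if_i/s_i,\ \text{total size of the new jobs}\}$, run the scheme with speeds $Cs_i-f_i$, omitting machines of speed zero. If makespan $C$ is feasible, the result has makespan at most $(1+\varepsilon)C$. The optimum lies in $[C_0,(m+1)C_0]$. Trying targets that grow by factors of $1+\varepsilon$ therefore gives a $(1+\varepsilon)^2$-approximation.

*Notation.* Describe a profile by its heights $h_i=x_i/s_i$ and a scenario by its fractions $u_i=p_i/s_i$. Write $|v|=\sum_is_iv_i$. We extend the cost and $R$ to all $h\in[0,2]^m$ by the same formulas.

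The cost is monotone in $h$, $u$ and $\sigma$, so we may take $\sigma=1-|u|$. It is unchanged if the entries of $h$, or of $u$, are permuted among machines of equal speed. We may therefore assume that both vectors are sorted within each speed.

*Rounding.* We apply linear grouping [11]. Split each set of $m'$ machines of equal speed into consecutive blocks of size $\max\{1,\lfloor\varepsilon m'\rfloor\}$, the last possibly smaller. This gives at most $2/\varepsilon+1$ blocks per speed. Call a vector in $[0,2]^m$ *coarse* if it is constant on blocks and its entries are multiples of $\varepsilon$. There are $2^{O_\varepsilon(D)}$ coarse vectors.

For a sorted $v\in[0,2]^m$, form $v^-$ by rounding each block's minimum down, and $v^+$ by rounding each block's maximum up. Within one speed, the differences between block maxima and minima telescope. They contribute at most $2\varepsilon m'$ to the sum of the entries of $v^+-v^-$, and rounding adds at most $2\varepsilon m'$. Hence $|v^+-v^-|\le4\varepsilon$.

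Let $\tilde R(h)$ be the maximum cost over coarse $u\in[0,1]^m$. Replacing $u$ by $u^+$ only enlarges the pieces and reduces $\sigma$ by at most $4\varepsilon$. Since all heights are at most $2$,
$$\tilde R(h)\le R(h)\le\tilde R(h)+8\varepsilon .$$

*Enumeration.* For every coarse $h$ with $|h|\ge1-4\varepsilon$, estimate $\tilde R(h)$ from above within a factor $(1+\varepsilon)^2$. Choose the $h$ with the smallest estimate, and return $x_i=s_ih_i/|h|$.

By Lemma 6, the optimal heights $h^*$ lie in $[0,2]^m$. So $(h^*)^-$ is a candidate, and $R((h^*)^-)\le r(s)$. Consequently,
$$R(x)\le\frac{(1+\varepsilon)^2r(s)+8\varepsilon}{1-4\varepsilon}=r(s)+O(\varepsilon). \qquad ∎$$

## C Proofs from Section 5

**Proof of Lemma 12.** Only loose and major jobs move, which gives the bound $7m+2m/\delta$. Now let $R(x)=r(s)$ and $\delta=r(s)-1$. If $s_1\le2/3$, then $\delta\ge2/9$ by Lemma 6, and the bound is at most $16m$.

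Suppose that $s_1>2/3$, and put $\tau=1-s_1$. Lemma 6 gives $\delta\ge2\tau/3$, so every major job is larger than $\tau P/(3m)$. A major job that migrates is on one of the machines $2,\dots,m$ before or after the final step. We count both kinds.

*After the final step.* The makespan is at most $2\,\mathrm{OPT}\le3P$. Machines $2,\dots,m$ thus have total work at most $3\tau P$ and hold at most $9m$ major jobs.

*Before the final step.* Let $n_c$ be the number of jobs in class $c$. Lemma 6 gives $\sum_{i\ge2}x_i\le2\tau$. By Lemma 4, the number of jobs of class $c$ on machines $2,\dots,m$ is at most
$$\frac{2\tau(W_c+m2^c)}{2^{c-1}}\le4\tau(n_c+m).$$
This number is also at most $n_c$, and hence at most
$$4\tau n_c+\min\{n_c,4\tau m\}\le4\tau n_c+2\sqrt{\tau mn_c}.$$
Major jobs occur only in classes with $2^c>\tau P/(3m)$. Number these classes $j=0,1,\dots$ in increasing order. Since $n_c\le P/2^{c-1}$, the $j$-th of them has at most $(6m/\tau)2^{-j}$ jobs. The count is therefore at most
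$$\sum_{j\ge0}\big(24m\,2^{-j}+2\sqrt6\,m\,2^{-j/2}\big)<65m .$$
Altogether at most $7m+9m+65m=81m$ jobs move. ∎

**Proof of Theorem 2.** Assume that $\varepsilon\le1/8$ and that $1/\varepsilon$ is an integer. Discard all machines slower than $\varepsilon s_1/m$, and round each remaining speed down to the form $s_1(1+\varepsilon)^{-j}$. The resulting system $s'$ has $D=O(\varepsilon^{-1}\log(m/\varepsilon))$ distinct speeds.

A schedule for $s'$ is a schedule for $s$ with no larger makespan. Conversely, redirecting the discarded machines to machine $1$ turns a schedule for $s$ into one for $s'$, at a loss of a factor $1+\varepsilon$. Both transformations can be applied online. Thus a $\rho$-competitive algorithm for either system is, after transformation, $(1+\varepsilon)\rho$-competitive for the other. If only one machine remains, we are done. Otherwise Theorem 1 gives $r(s')\le(1+\varepsilon)r(s)$, where $r(s')$ refers to the normalized speeds.

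Compute a profile for $s'$ by Lemma 10, which takes polynomial time for this $D$. Run our algorithm with $\delta=\varepsilon$, and perform the final step with the $(1+\varepsilon)^2$-approximation from the proof of Lemma 10. By Lemmas 5, 11 and 12, the ratio is $r(s)+O(\varepsilon)$ and there are $O(m/\varepsilon)$ migrations. Rescaling $\varepsilon$ completes the proof. ∎

**Proof of Corollary 13.** Let $x$ be an optimal profile, and put $\delta=r(s)-1$ and $K=\lceil m/\delta\rceil$. Keep the $K+m$ largest jobs in the buffer. When a job of size $a$ has to leave, assign it by rule (1), treating all assigned jobs as one class. If no job ever leaves, schedule the input optimally at the end.

Otherwise, let $b$ be the smallest size in the final buffer, and let $V$ be the total size of the assigned jobs. Every assigned job has size at most $b$, so machine $i$ has work at most $x_i(V+mb)$.

Declare the assigned jobs fixed, the $m$ smallest buffered jobs loose, and the other $K$ jobs major. Then $W\ge V+mb$, which gives (P1). Each loose job has size at most $P/K\le\delta P/m$, which gives (P2). By Lemma 11, emptying the buffer optimally achieves the ratio $r(s)$. The bound on the buffer size follows from Lemma 6, and optimality follows from Lemma 7. ∎
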